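\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\ol}[2]{\overline{#1#2}}
\newcommand{\Q}{\mathsf Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\Mk}{M^2_\kappa}
\newcommand{\CAT}{\mathrm{CAT}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\md}{md}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Trapezoid comparison in the model plane]{Trapezoid comparison in the model plane characterizes CAT($\kappa$) spaces}
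\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sch\"otz proved that symmetric Euclidean trapezoids are extremal for a family of four-point inequalities in CAT(0) spaces, and gave a version with a multiplicative constant under positive curvature bounds.
We prove the exact comparison for every real $\kappa$: the extremal configuration in a CAT($\kappa$) space is the symmetric trapezoid of the model plane of curvature $\kappa$.
We determine all transformations of the distance for which this holds, and show that the comparison characterizes CAT($\kappa$) spaces among geodesic spaces, with no restriction on the diameter.
A refinement for unequal legs is stronger already for $\kappa=0$. It holds for a wider class of transformations, whose two ends give the inequalities of Ptolemy and Reshetnyak.
For $\kappa>0$, the known Euclidean comparison follows with a constant that depends only on the two diagonals.
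\end{abstract}

\maketitle

\section{Introduction}

\subsection{Symmetric trapezoids in flat and curved planes}

Let $y,z,q,p$ be points of a metric space, and write $\ol yz$ for the distance from $y$ to $z$. Following Sch\"otz \cite{Sch26}, we group the six distances into \emph{diagonals}, \emph{legs} and \emph{bases},
\begin{equation}\label{eq:six}
a=\ol yq,\ \ e=\ol zp;\qquad b=\ol yp,\ \ c=\ol zq;\qquad u=\ol yz,\ \ v=\ol pq ,
\end{equation}
and study, for a function $\tau$, the \emph{quadruple functional}
\[
\Q_\tau(y,z;q,p):=\tau(a)+\tau(e)-\tau(b)-\tau(c).
\]
Put $s=\frac12(b+c)$, and call $u+v+2s$ the \emph{perimeter}.

In a $\CAT(0)$ space, Reshetnyak's inequality $a^2+e^2\le b^2+c^2+2uv$ \cite{Res68} and Ptolemy's inequality $ae\le bc+uv$ \cite{FLS07} both hold. From these two, \cite[Theorem~1.1]{Sch26} derives
\begin{equation}\label{eq:old}
\Q_\tau(y,z;q,p)\le 2\tau\bigl(\sqrt{s^2+uv}\bigr)-2\tau(s)
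\end{equation}
for all nondecreasing convex $\tau$ with concave derivative. The right side is the value of $\Q_\tau$ on the symmetric Euclidean trapezoid with bases $u,v$ and legs $s$.

Symmetric trapezoids also exist in the model plane $\Mk$ of curvature $\kappa$. Let $\sn x$ be $\sin(\sqrt\kappa x)/\sqrt\kappa$, $x$, or $\sinh(\sqrt{-\kappa}x)/\sqrt{-\kappa}$, according to the sign of $\kappa$. The trapezoid with bases $u,v$ and legs $s$ has two equal diagonals $t$, where
\begin{equation}\label{eq:t}
\sn^2\frac t2=\sn^2\frac s2+\sn\frac u2\,\sn\frac v2 .
\end{equation}
We show that it is the extremal configuration under the curvature bound $\kappa$, and that its extremality is equivalent to that bound.

\subsection{Main result}

Let $D=\pi/\sqrt\kappa$ and $I=[0,D]$ if $\kappa>0$, and let $D=\infty$ and $I=[0,\infty)$ otherwise. A metric space is \emph{$D$-geodesic} if points at distance less than $D$ are joined by a geodesic. We use the definition of $\CAT(\kappa)$ spaces in \cite[Chapter~II.1]{BH99}, which does not require completeness.

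Let $\cS(\kappa)$ be the class of continuous nondecreasing $\tau\colon I\to\R$ that have a concave derivative on $(0,D)$ and, if $\kappa<0$, also satisfy $\tau''\sn\le\tau'$ almost everywhere.

\begin{theorem}[Trapezoid comparison in the model plane]\label{thm:main}
Let $\kappa\in\R$. A $D$-geodesic metric space is $\CAT(\kappa)$ if and only if every quadruple of perimeter at most $2D$ satisfies
\begin{equation}\tag{T$_\kappa$}\label{eq:T}
\Q_\tau(y,z;q,p)\le \Q_\tau(\bar y,\bar z;\bar q,\bar p)=2\tau(t)-2\tau(s)
\end{equation}
for every $\tau\in\cS(\kappa)$. Here $\bar y,\bar z,\bar q,\bar p$ is the symmetric trapezoid in $\Mk$ with bases $u,v$ and legs $s$.

No other function has this property: if $\tau\colon I\to\R$ satisfies \eqref{eq:T} for all such quadruples of $\Mk$, then $\tau\in\cS(\kappa)$.
\end{theorem}

For $\kappa=0$, the class $\cS(0)$ is the one in \eqref{eq:old}, and \eqref{eq:T} is \eqref{eq:old}. For $\kappa>0$ the class is larger, because convexity is no longer forced. For example, $\cS(1)$ contains $1-\cos x$ and $-(\pi-x)^2$. For $\kappa<0$ the class is smaller: $\cS(-1)$ contains the identity and $\log\cosh(\lambda x)$ for $\lambda\ge\frac12$, but not $x^2$.

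\subsection{Scope and sharpness}

The trapezoid attains \eqref{eq:T}, so the bound is optimal for each value of $(s,u,v)$. The perimeter condition describes exactly the range in which the trapezoid exists. Beyond it, for $\tau\in\cS(0)$, the maximum is attained by a symmetric quadruple on a circle (Proposition~\ref{prop:large}). For $\kappa\ge0$ and all $\tau$ admitted in \eqref{eq:old}, this determines the maximum of $\Q_\tau$ for quadruples of every size.

One can say more if both legs are known, rather than their mean. Put $\delta=\frac12|b-c|$. Let $\cW(\kappa)\supseteq\cS(\kappa)$ be the class of continuous $\tau\colon I\to\R$ with locally Lipschitz derivative on $(0,D)$ and $|\tau''|\sn\le\tau'$ almost everywhere.

\begin{theorem}[Unequal legs]\label{thm:legs}
Every quadruple of perimeter at most $2D$ in a $\CAT(\kappa)$ space satisfies, for every $\tau\in\cW(\kappa)$,
\begin{equation}\label{eq:legs}
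\tau(a)+\tau(e)\le\tau\bigl(\min(t+\delta,D)\bigr)+\tau(t-\delta).
\end{equation}
Whenever $t+\delta\le D$, equality is attained by a quadruple in $\Mk$ with the same $b$, $c$ and $t$.
\end{theorem}

For $\kappa=0$ and $\tau\in\cS(0)$, inequality \eqref{eq:legs} implies \eqref{eq:old}. It is strictly stronger when $\tau'$ is strictly concave, $b\ne c$ and $uv>0$. The class $\cW(0)$ contains $x^\alpha$ for all $0<\alpha\le2$, whereas \eqref{eq:old} needs $1\le\alpha\le2$. The case $\alpha=2$ of \eqref{eq:legs} is Reshetnyak's inequality, and the limit $\alpha\to0$ is Ptolemy's.

Two questions are not settled here. For $\kappa<0$ and $\tau\in\cS(0)\setminus\cS(\kappa)$, the trapezoid is not always extremal, and we do not compute the maximum. Also, we do not know whether every single nonconstant $\tau\in\cS(\kappa)$ suffices in the ``if'' part of Theorem~\ref{thm:main}. Theorem~\ref{thm:four} shows that $x^2$ suffices when $\kappa\ge0$, and that any one of them suffices if the space locally has some upper curvature bound.

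\subsection{Background}

Bounds on $\Q_\tau$ were developed for the study of Fr\'echet means \cite{Sch19,Sch23}. For $\kappa>0$, \cite[Theorem~1.2]{Sch26} gives \eqref{eq:old} with $uv$ replaced by $uv\,r/\sn r$, where $r<D$ is the diameter of the union of the segments $[y,z]$ and $[p,q]$. Independently, Boukhateb, Brunel and Stromme \cite[Proposition~3.3]{BBS26} proved a Reshetnyak inequality with a constant on balls of radius less than $D/2$. They point out that an inequality of that form does not characterize the curvature bound. An exact comparison for chordal distances is given in \cite[Appendix~A.1]{Sch26}, where it is noted that it does not convert into one for the intrinsic distances.

Our inputs are the two inequalities
\begin{align}
S(a)S(e)&\le S(b)S(c)+S(u)S(v),\tag{P$_\kappa$}\label{eq:P}\\
\kappa^{-1}\bigl(C(b)C(c)-C(a)C(e)\bigr)&\le S(u)S(v),\tag{R$_\kappa$}\label{eq:R}
\end{align}
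where $S(x)=\sn(x/2)$ and $C(x)=\sn'(x/2)$. For $\kappa=0$ we read \eqref{eq:R} as its limit, Reshetnyak's inequality. Inequality \eqref{eq:P} is known \cite{Val70,MS12,GM21,Sch26}. In the model planes \eqref{eq:R} is elementary too: on the sphere it is \eqref{eq:P} with $p,q$ replaced by their antipodes. The idea of combining a Ptolemy and a Reshetnyak inequality comes from \cite{Sch26}. What makes the combination exact for $\kappa\ne0$ is the choice of \eqref{eq:R}.

Berg and Nikolaev \cite{BN08} proved that a geodesic space satisfying Reshetnyak's inequality is $\CAT(0)$; see also \cite{Sat09,LPZ25}. Their extension to $\kappa\neq0$ \cite{BN15} uses a different inequality, which for $\kappa>0$ requires diameter at most $D/2$. We show that \eqref{eq:R} characterizes $\CAT(\kappa)$ spaces without that restriction. The four-point condition of \cite[Definition~II.1.10]{BH99} needs no such restriction either, but it asks for the existence of a comparison quadruple rather than for an explicit inequality.

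\subsection{Consequences}

For $\kappa>0$, the constant $r/\sn r$ above can be replaced by $m/\sn m$, where $m=\frac12(a+e)\le r$, and the only hypothesis needed is $a,e<D$ (Corollary~\ref{cor:pos}). The same improvement applies to the Reshetnyak and Ptolemy inequalities of \cite[Theorems~1.4 and~1.5]{Sch26}. For $\kappa<0$, the bound decays exponentially as the bases move apart (Corollary~\ref{cor:neg}).

\subsection{Organization}

Section~\ref{sec:setting} collects identities and properties of the function classes. Section~\ref{sec:main} deduces Theorems~\ref{thm:main} and~\ref{thm:legs} from an algebraic statement, proved in Section~\ref{sec:alg}, and a characterization theorem, proved in Section~\ref{sec:char}. The corollaries are in Section~\ref{sec:cons}. The two appendices prove the input inequalities and the maximality of $\cS(\kappa)$.

\section{Setting}\label{sec:setting}

\subsection{Notation}

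Put $\cs=\sn'$ and $\md x=\int_0^x\sn=2S(x)^2$. The function $\md$ is strictly increasing on $I$, and $\cs=1-\kappa\md$. The addition theorems give
\begin{equation}\label{eq:trig}
\begin{aligned}
\md x-\md r&=2S(x+r)S(x-r),\\
\cs x+\cs r&=2C(x+r)C(x-r),\\
\sn x\pm\sn r&=2S(x\pm r)C(x\mp r).
\end{aligned}
\end{equation}
In particular, for $x,r\in I$,
\begin{equation}\label{eq:range}
x+r\le D\iff \kappa(\md x+\md r)\le2 .
\end{equation}
Besides \eqref{eq:six}, we use throughout
\begin{gather*}
m=\tfrac12(a+e),\qquad h=\tfrac12|a-e|,\qquad s=\tfrac12(b+c),\qquad \delta=\tfrac12|b-c|,\\
t_1=\tfrac12(u+v),\qquad s_1=\tfrac12|u-v| .
\end{gather*}
Equation \eqref{eq:t} then reads
\begin{equation}\label{eq:tmd}
\md t-\md s=2S(u)S(v)=\md t_1-\md s_1 .
\end{equation}
The triangle inequality gives $s_1\le s$, $\delta\le m$, and $a+e\le u+v+2\min(b,c)$. Hence
\begin{equation}\label{eq:mdelta}
2(m+\delta)\le u+v+2s .
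\end{equation}
It also shows that each of the six distances is at most half the perimeter.

\subsection{The function classes}

A nonnegative concave function $f$ on $(0,D)$ satisfies
\[
-\frac{f(x)}{D-x}\le f'(x)\le\frac{f(x)}x
\]
wherever it is differentiable; the left side is $0$ if $D=\infty$. For $\kappa\ge0$ we have $\sn x\le\min(x,D-x)$. Taking $f=\tau'$ shows that $\cS(\kappa)\subseteq\cW(\kappa)$ for every $\kappa$. Moreover, a nonconstant $\tau\in\cS(\kappa)$ has $\tau'>0$ on $(0,D)$. If $D<\infty$, then $\tau'$ has finite nonnegative limits at $0$ and $D$, which we take as its values there.

Since $(\log(S/C))'=1/\sn$, every $\tau\in\cW(\kappa)$ has $\tau'\geq0$, and
\begin{equation}\label{eq:mono}
\tau'\,S/C\ \text{ is nondecreasing},\qquad \tau'\,C/S\ \text{ is nonincreasing}.
\end{equation}
These two functions are constant for $\tau=\log S$ and $\tau=-\kappa^{-1}\log C$, respectively. Apart from their infinite endpoint values, these are the two ends of $\cW(\kappa)$. For $t+\delta\le D$ they turn \eqref{eq:legs} into \eqref{eq:P} and \eqref{eq:R}.

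\section{The main result}\label{sec:main}

\subsection{Algebraic form}

By \eqref{eq:trig} and \eqref{eq:tmd}, the inequalities \eqref{eq:P} and \eqref{eq:R} are, respectively,
\begin{equation}\label{eq:PRmd}
\md m-\md h\le\md t-\md\delta,\qquad \md m+\md h\le\md t+\md\delta .
\end{equation}
Together they say
\begin{equation}\tag{A}\label{eq:A}
\md m+|\md h-\md\delta|\le\md t .
\end{equation}

\begin{theorem}\label{thm:alg}
Let $a,e,b,c,t\in I$ be numbers that satisfy $s\le t$ and \eqref{eq:A}.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Inequality \eqref{eq:legs} holds for every $\tau\in\cW(\kappa)$.
\item If $m+\delta\le D$, then every $\tau\in\cS(\kappa)$ satisfies
\[
\tau(a)+\tau(e)-\tau(b)-\tau(c)\le2\tau(t)-2\tau(s).
\]
\end{enumerate}
\end{theorem}

The proof is in Section~\ref{sec:alg}.

\subsection{Geometric form}

A \emph{symmetric trapezoid} in $\Mk$ is a quadruple for which a reflection exchanges $\bar y$ with $\bar z$ and $\bar p$ with $\bar q$, and $\bar y,\bar p$ lie on the same closed side of the axis.

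\begin{lemma}\label{lem:trap}
Let $u,v\ge0$, $s\ge s_1$ and $u+v+2s\le2D$. Then $\Mk$ contains a symmetric trapezoid with bases $u,v$ and legs $s$. The diagonals $t$ of any such trapezoid satisfy \eqref{eq:tmd}, and
\begin{equation}\label{eq:tbounds}
s\le t,\qquad 0\le t-t_1\le s-s_1 .
\end{equation}
\end{lemma}

\begin{proof}
Use coordinates $(x,\lambda)$, where $x$ is the signed distance from the axis and $\lambda$ is arc length along it. The distance $d$ of two points satisfies the haversine formula
\[
\md d=\md(x-x')+\cs x\,\cs x'\,\md(\lambda-\lambda').
\]
Up to isometry, a symmetric trapezoid with bases $u,v$ consists of the points $(\mp u/2,0)$ and $(\mp v/2,\lambda)$ with $\lambda\in I$. Its legs $s$ and diagonals $t$ therefore satisfy
\[
\md s-\md s_1=C(u)C(v)\md\lambda=\md t-\md t_1 .
\]
This proves \eqref{eq:tmd}. As $\lambda$ runs through $I$, the leg runs from $s_1$ to $D-t_1$, which proves existence. The bounds $t\ge s$ and $t\ge t_1$ follow from \eqref{eq:tmd}. The last bound is the triangle inequality $t\le s+\min(u,v)$.
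\end{proof}

\begin{proposition}\label{prop:inputs}
Every quadruple of a $\CAT(\kappa)$ space satisfies \eqref{eq:P} and \eqref{eq:R}, with all distances truncated at $D$.
\end{proposition}

This is proved in Appendix~\ref{app:inputs}.

\begin{example}[Collinear quadruples]\label{ex:line}
Let $b,c,v\ge0$ with $\max(b,c)+v\in I$. Place $y,p,q,z$ in this order on a line or great circle of $\Mk$, with gaps $b,v,c$. Then $a=b+v$ and $e=c+v$, and $u$ is the smaller of $2s+v$ and $2D-(2s+v)$. In both cases the perimeter is at most $2D$ and $S(u)=S(2s+v)$. By \eqref{eq:trig}, $t=s+v$. Thus $\{a,e\}=\{t+\delta,t-\delta\}$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:legs} and of the ``only if'' part of Theorem~\ref{thm:main}]
If the perimeter is at most $2D$, no distance exceeds $D$. Lemma~\ref{lem:trap} provides the trapezoid, Proposition~\ref{prop:inputs} gives \eqref{eq:A}, and \eqref{eq:mdelta} gives $m+\delta\le D$. Now apply Theorem~\ref{thm:alg}. Equality in \eqref{eq:legs} is attained by Example~\ref{ex:line} with $v=t-s$.
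\end{proof}

\subsection{Optimality}

The last assertion of Theorem~\ref{thm:main} is the following statement. It extends \cite[Theorem~3.7]{Sch26} to all $\kappa$ and removes the assumption of measurability.

\begin{theorem}\label{thm:class}
If $\tau\colon I\to\R$ satisfies \eqref{eq:T} for every quadruple of $\Mk$ of perimeter at most $2D$, then $\tau\in\cS(\kappa)$.
\end{theorem}

The proof is in Appendix~\ref{app:class}. For larger perimeters, the curvature bound adds nothing to the triangle inequality.

\begin{proposition}\label{prop:large}
For $\tau\in\cS(0)$, every quadruple of a metric space satisfies
\[
\Q_\tau(y,z;q,p)\le2\tau\bigl(s+\min(u,v)\bigr)-2\tau(s).
\]
If $\kappa>0$ and $u+v+2s\ge2D$, equality is attained in a $\CAT(\kappa)$ space by a quadruple with the same $s,u,v$.
\end{proposition}

\begin{proof}
By symmetry assume $v\le u$. Then $a\le b+v$ and $e\le c+v$. The function $x\mapsto\tau(x+v)-\tau(x)$ is concave because $\tau'$ is, and the inequality follows. A circle of length $u+v+2s\ge2D$ is $\CAT(\kappa)$. Four points dividing it into arcs $u,s,v,s$ have bases $u,v$, legs $s$ and diagonals $s+v$.
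\end{proof}

\subsection{The four-point conditions}

The next theorem contains the ``if'' part of Theorem~\ref{thm:main}. Each inequality in it is required for all quadruples of perimeter at most $2D$.

\begin{theorem}\label{thm:four}
For a $D$-geodesic metric space $X$, the following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $X$ is $\CAT(\kappa)$.
\item $X$ satisfies \eqref{eq:R}.
\item $X$ satisfies \eqref{eq:T} for every $\tau\in\cS(\kappa)$.
\item $X$ satisfies \eqref{eq:T} for one nonconstant $\tau\in\cS(\kappa)$, and every point has a neighborhood that is $\CAT(K)$ for some $K\in\R$.
\end{enumerate}
If $\kappa\ge0$, they are also equivalent to:
\begin{enumerate}[label=\textup{(\roman*)},start=5]
\item $X$ satisfies \eqref{eq:T} for $\tau(x)=x^2$.
\end{enumerate}
\end{theorem}

We have already seen that (i) implies the other conditions. The converses are proved in Section~\ref{sec:char}.

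\section{Proof of Theorem~\ref{thm:alg}}\label{sec:alg}

Put $\Omega=\{(x,r):0\le r\le x,\ x+r\in I\}$, and on $\Omega$ let
\[
F(x,r)=\tau(x+r)+\tau(x-r).
\]
Thus $F(m,h)=\tau(a)+\tau(e)$ and $F(s,\delta)=\tau(b)+\tau(c)$.

\begin{lemma}[Monotonicity]\label{lem:mono}
Let $\tau\in\cW(\kappa)$ and $(x,r),(x',r')\in\Omega$. If
\[
\md x+|\md r-\md r'|\le\md x' ,
\]
then $F(x,r)\le F(x',r')$.
\end{lemma}

\begin{proof}
In the coordinates $(\xi,\rho)=(\md x,\md r)$, the set $\Omega$ becomes the convex set $\{0\le\rho\le\xi,\ \kappa(\xi+\rho)\le2\}$, by \eqref{eq:range}. In its interior, with $f_\pm=\tau'(x\pm r)$,
\[
\partial_\xi F=\frac{f_++f_-}{\sn x},\qquad \partial_\rho F=\frac{f_+-f_-}{\sn r}.
\]
The inequality $|\partial_\rho F|\le\partial_\xi F$ is equivalent to the pair
\[
f_\pm\,(\sn x-\sn r)\le f_\mp\,(\sn x+\sn r).
\]
By \eqref{eq:trig}, these compare the values of $\tau'C/S$ and of $\tau'S/C$ at $x+r$ and $x-r$, and they hold by \eqref{eq:mono}. Hence $F$ is nondecreasing along every interior segment whose direction satisfies $|d\rho|\le d\xi$. This proves the claim for interior points. For boundary points, first apply a homothety toward an interior point, which preserves the hypothesis, and then use the continuity of $F$.
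\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
(i) If $t+\delta\le D$, then $(t,\delta)\in\Omega$, and the lemma gives $F(m,h)\le F(t,\delta)$.

Otherwise $\kappa>0$, and we rescale to $\kappa=1$. Define $(x',r')\in\Omega$ by $x'+r'=\pi$ and $x'-r'=t-\delta$. Then $\md m+\md h\le2=\md x'+\md r'$. Also, by \eqref{eq:A} and \eqref{eq:trig},
\[
\md m-\md h\le2S(t+\delta)S(t-\delta)\le2S(\pi)S(t-\delta)=\md x'-\md r' .
\]
So the lemma gives $F(m,h)\le F(x',r')$, which is \eqref{eq:legs}.

(ii) Since $\tau'$ is concave, the function $\Phi(x):=F(x,\delta)-2\tau(x)$ is nonincreasing. If $t+\delta\le D$, then (i) gives
\[
F(m,h)\le\Phi(t)+2\tau(t)\le\Phi(s)+2\tau(t),
\]
which is the assertion.

Now let $\kappa=1$ and $t+\delta>\pi$. Put $x_0=\pi-\delta$. Then $s\le x_0<t$, and $m\le x_0$ by hypothesis. Define $r_0\in[0,\delta]$ by
\[
\md r_0=\min\bigl(\md\delta,\ \md h+\md x_0-\md m\bigr).
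\]
We have $\md m+\md h\le2=\md x_0+\md\delta$, so the lemma applies to $(m,h)$ and $(x_0,r_0)$. Thus $F(m,h)\le F(x_0,r_0)$. By \eqref{eq:A},
\[
\md h+\md x_0-\md m\ge\md\delta+\md x_0-\md t=\md(\pi-t),
\]
and $\delta>\pi-t$, so $r_0\ge\pi-t$. For $0<r<\delta$ we have $x_0\le\pi-r$. Concavity and nonnegativity of $\tau'$ then give
\[
\tau'(x_0-r)-\tau'(x_0+r)\le\tau'(\pi-2r)-\tau'(\pi)\le2\tau'(\pi-r).
\]
Integrating over $[r_0,\delta]$, we obtain
\[
F(x_0,r_0)-F(x_0,\delta)\le2\int_{\pi-t}^{\delta}\tau'(\pi-r)\,dr=2\tau(t)-2\tau(x_0).
\]
Therefore $F(m,h)\le\Phi(x_0)+2\tau(t)\le\Phi(s)+2\tau(t)$.
\end{proof}

\begin{remark}
For $\kappa=0$ and $\tau\in\cS(0)$, it suffices to assume $m\le t$ and $m^2+h^2\le t^2+\delta^2$ instead of \eqref{eq:A}. If $h\ge\delta$, the second condition is \eqref{eq:A}. If $h<\delta$, monotonicity and convexity of $\tau$ give $F(m,h)\le F(t,\delta)$ directly. This recovers the algebraic theorem \cite[Theorem~3.1]{Sch26} without an integral representation of $\tau$.
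\end{remark}

\section{Proof of Theorem~\ref{thm:four}}\label{sec:char}

We extract two properties from the hypotheses, use them to establish angles and a first variation formula, and then prove the angle comparison. The use of nearly degenerate quadrilaterals is in the spirit of Sato's proof \cite{Sat09} of the Berg--Nikolaev theorem. Blow-ups and angles serve a similar purpose in \cite{FLS07}. The final step is a form of Alexandrov's development of a curve.

Let $X$ be $D$-geodesic. For a quadruple put
\[
\Delta=|h-\delta|+|m-t_1|+(s-s_1).
\]
This vanishes on small quadruples as in Example~\ref{ex:line}. The two properties are the following.
\begin{enumerate}
\item[(E)] There is a function $\tau$ on $I$, continuously differentiable with $\tau'>0$ on $(0,D)$, such that $\tau(a)+\tau(e)\le2\tau(t)$ for all quadruples with $b=c$ and perimeter less than $2D$.
\item[(N)] Every point has a neighborhood and a constant $A$ such that each quadruple in that neighborhood, of diameter $\ell$, satisfies
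\[
a^2+e^2-b^2-c^2-2uv\le A\ell^3\Delta .
\]
\end{enumerate}

\begin{lemma}\label{lem:EN}
Each of the conditions \textup{(ii)--(v)} of Theorem~\ref{thm:four} implies \textup{(E)} and \textup{(N)}.
\end{lemma}

\begin{proof}
Property (E) is a special case of \eqref{eq:T} for a nonconstant $\tau$. Under (ii), $b=c$ and \eqref{eq:PRmd} give $m\le t$, so (E) holds with the identity.

For (N), consider quadruples of small diameter $\ell>0$. The function $x^2-2\md x$ has Lipschitz constant $O(\ell^3)$ on $[0,2\ell]$. We have
\begin{equation}\label{eq:defect}
\tfrac12(a^2+e^2-b^2-c^2)-uv=(h^2-\delta^2)+(m^2-t_1^2)-(s^2-s_1^2).
\end{equation}
By \eqref{eq:tmd} and \eqref{eq:PRmd}, inequality \eqref{eq:R} says that the right side becomes nonpositive when each square $x^2$ is replaced by $2\md x$. So (ii) implies (N). Property (N) does not involve $\kappa$, so (iv) implies it too, by Proposition~\ref{prop:inputs} applied with $K$.

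Assume (iii) or (v). If $\kappa\ge0$, take $\tau(x)=x^2$ and $\lambda=0$. If $\kappa<0$, take $\tau$ with
\[
\tau'(x)=\lambda+2\min(x,2\ell),\qquad \lambda=2\bigl(\sn(2\ell)-2\ell\bigr)=O(\ell^3).
\]
This function lies in $\cS(\kappa)$, since $2\sn x\le\lambda+2x$ on $[0,2\ell]$. As $t\le2\ell$, inequality \eqref{eq:T} bounds the left side of \eqref{eq:defect} by
\[
(t^2-t_1^2)-(s^2-s_1^2)+\lambda(t-m).
\]
By \eqref{eq:tmd}, the first two terms cancel when $x^2$ is replaced by $2\md x$. By \eqref{eq:tbounds}, both $|t-t_1|$ and $|t-m|$ are at most $\Delta$. The whole expression is therefore $O(\ell^3\Delta)$.
\end{proof}

From now on assume (E) and (N). We use (E) in the following form. Suppose a family of quadruples with $b=c$ and perimeter less than $2D$ has $a$, $e$ and $t$ all equal to $x+O(\eps)$, for a fixed $x\in(0,D)$. Expanding $\tau$ at $x$ gives
\begin{equation}\label{eq:E}
\md m\le\md s+2S(u)S(v)+o(\eps)\qquad(\eps\to0).
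\end{equation}

\begin{lemma}[Angles and first variation]\label{lem:angle}
Let $\gamma,\eta$ be unit-speed geodesics from a point $o$, of positive lengths $L,L'<D$. Let $\theta$ be their Alexandrov upper angle, and let $d(r,r')$ be the distance from $\gamma(r)$ to $\eta(r')$. Then, as $\eps\to0$,
\begin{align}
\frac{r-d(r,\eps)}{\eps}&\longrightarrow\cos\theta&&(0<r\le L),\label{eq:fv}\\
\frac{d(\eps x,\eps x')}{\eps}&\longrightarrow\sqrt{x^2+x'^2-2xx'\cos\theta}&&(x,x'\ge0).\label{eq:cone}
\end{align}
Moreover, if $0<r\le\min(L,L')$ and $2r+d(r,r)<2D$, then
\begin{equation}\label{eq:iso}
\sin\frac\theta2\le\frac{S(d(r,r))}{\sn r}.
\end{equation}
\end{lemma}

\begin{proof}
Put $B(r,\eps)=(r-d(r,\eps))/\eps\in[-1,1]$. By the triangle inequality, $B$ is nondecreasing in $r$. The Euclidean comparison angle at $o$ between $\gamma(r)$ and $\eta(\eps)$ has cosine
\begin{equation}\label{eq:cosB}
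B(r,\eps)+\frac{\eps}{2r}\bigl(1-B(r,\eps)^2\bigr).
\end{equation}

\emph{Step 1: $B$ varies little at small radii.}
For small $r$ and $0<\eps\le r$, take $(y,z,q,p)=(\gamma(2r),\eta(\eps),o,\gamma(r))$. Then
\[
a=2r,\quad e=r-\eps B(r,\eps),\quad b=v=r,\quad c=\eps,\quad u=2r-\eps B(2r,\eps).
\]
The diameter is at most $3r$, and $\Delta\le3\eps$. The left side of (N) is at least $2r\eps\,(B(2r,\eps)-B(r,\eps))-\eps^2$. Hence, for a constant $A_1$,
\[
B(2r,\eps)\le B(r,\eps)+\frac{\eps}{2r}+A_1r^2 .
\]
Sum this over the radii $N\eps,2N\eps,4N\eps,\dots$ below $r$, and use monotonicity. For small $r$, $N\ge1$ and $N\eps\le r$, we get
\begin{equation}\label{eq:sum}
B(N\eps,\eps)\le B(r,\eps)\le B(N\eps,\eps)+\frac1N+2A_1r^2 .
\end{equation}

\emph{Step 2: blowing up.}
Fix a sequence $\eps_n\to0$ and a nonprincipal ultrafilter $\omega$. Let $X_\omega$ be the ultralimit of the rescaled spaces $\eps_n^{-1}X$, based at $o$ \cite[Chapter~I.5]{BH99}. It is geodesic. By (N) it satisfies Reshetnyak's inequality, so it is $\CAT(0)$ by \cite[Theorem~1]{BN08}.

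The geodesics $\gamma,\eta$ induce two rays in $X_\omega$. Their comparison angle $\vartheta(x,x')$ is nondecreasing in each variable. By \eqref{eq:cosB},
\[
\beta_0:=\lim_{N\to\infty}\lim_\omega B(N\eps_n,\eps_n)=\lim_{N\to\infty}\cos\vartheta(N,1)\le\cos\vartheta(1,1).
\]
Put $g(r)=\lim_\omega B(r,\eps_n)-\beta_0$. By monotonicity and \eqref{eq:sum}, $g\ge0$ on $(0,L]$, and $g(r)=O(r^2)$ as $r\to0$.

\emph{Step 3: $g$ vanishes.}
Fix $r\in(0,L]$, and for small $\eps$ put $c=d(r/4,\eps)$. The quadruple
\[
(y,z,q,p)=\bigl(\gamma(r),\ \eta(\eps),\ \gamma(r/4),\ \gamma(r-c)\bigr)
\]
has both legs equal to $c$, and its perimeter tends to $2r<2D$. Write $B_1,B_2,B_3$ for the values of $B(\cdot,\eps)$ at $r/4$, $r-c$ and $r$. Then
\[
a=v+c=\tfrac34r,\qquad e=\tfrac34r-\eps(B_2-B_1),\qquad u=v+2c-\eps(B_3-B_1),
\]
while $v\to r/2$ and $u\to r$. By \eqref{eq:trig}, $\md(v+c)=\md c+2S(v+2c)S(v)$. Therefore
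\begin{align*}
\md m&=\md\tfrac{3r}4-\tfrac\eps2\,\sn\tfrac{3r}4\;(B_2-B_1)+O(\eps^2),\\
\md t&=\md\tfrac{3r}4-\eps\,\cs\tfrac r2\,\sn\tfrac r4\;(B_3-B_1)+O(\eps^2).
\end{align*}
Now \eqref{eq:E} gives $B_3-B_1\le k(r)(B_2-B_1)+o(1)$, where
\[
k(r)=\frac{\sn(3r/4)}{2\cs(r/2)\sn(r/4)}=\frac{\sn(3r/4)}{\sn(3r/4)-\sn(r/4)}\in[1,\infty).
\]
For small $\eps$ we have $B_2\le B(4r/5,\eps)$. Passing to the ultralimit, and using $k\ge1$ and $g\ge0$, we obtain
\[
g(r)\le k(r)\,g(4r/5).
\]
As $r\to0$, $k(r)\to\frac32<(\frac54)^2$. Since $g(r)=O(r^2)$, iteration gives $g\equiv0$.

\emph{Step 4: isosceles triangles.}
Let $r$ be as in \eqref{eq:iso}, and take $(y,z,q,p)=(\gamma(r),\eta(r),\eta(\eps),\gamma(\eps))$. Then $b=c=r-\eps$, $u=d(r,r)$ and $v=d(\eps,\eps)$. The perimeter is at most $2r+d(r,r)<2D$. Apply Step~3 to $(\gamma,\eta)$ and to $(\eta,\gamma)$. It shows that the ultralimits of $(a-s)/\eps_n$ and $(e-s)/\eps_n$ are both at least $1-\cos\vartheta(1,1)$. Dividing \eqref{eq:E} by $\eps_n$ yields
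\[
\sn r\,\bigl(1-\cos\vartheta(1,1)\bigr)\le2S(u)\sin\tfrac12\vartheta(1,1),
\]
so $\sin\frac12\vartheta(1,1)\le S(u)/\sn r$. The sequence $\eps_n$ was arbitrary, and therefore
\begin{equation}\label{eq:limsup}
\limsup_{\eps\to0}\frac{d(\eps,\eps)}{2\eps}\le\frac{S(d(r,r))}{\sn r}.
\end{equation}
Letting $r\to0$ shows that $d(\eps,\eps)/(2\eps)$ converges. Write the limit as $\sin(\theta_0/2)$ with $\theta_0\in[0,\pi]$.

\emph{Step 5: conclusion.}
In every blow-up, $\vartheta(x,x)=\theta_0$ for all $x$. By monotonicity, $\vartheta\equiv\theta_0$, and hence $\beta_0=\cos\theta_0$. This proves \eqref{eq:fv}, \eqref{eq:cone} and \eqref{eq:iso} with $\theta_0$ in place of $\theta$.

It remains to show $\theta=\theta_0$, and clearly $\theta\ge\theta_0$. Let $r_n,r_n'\to0$. After passing to a subsequence and possibly exchanging the geodesics, we may assume $r_n/r_n'\to N\in[1,\infty]$. If $N<\infty$, the comparison angles tend to $\theta_0$ by \eqref{eq:cone}. If $N=\infty$, then for each fixed $M$ their cosines are eventually at least $B(Mr_n',r_n')$, by \eqref{eq:cosB} and monotonicity. This tends to $M-\sqrt{M^2+1-2M\cos\theta_0}$, which tends to $\cos\theta_0$ as $M\to\infty$. Hence $\theta\le\theta_0$.
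\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
By Lemma~\ref{lem:EN}, it suffices to derive (i) from (E) and (N). By \cite[Proposition~II.1.7(4)]{BH99}, we must show the following: in each geodesic triangle with distinct vertices and perimeter less than $2D$, every upper angle is at most the corresponding comparison angle in $\Mk$.

Let $o$ be a vertex, and let $\zeta\colon[0,l]\to X$ be the opposite side, at unit speed. Let $\rho(\sigma)$ be the distance from $o$ to $\zeta(\sigma)$. It is at most half the perimeter, so $\rho<D$. If $\rho$ vanishes somewhere, the comparison angle is $\pi$ and there is nothing to prove. So assume $\rho>0$. Choose geodesics $\gamma_\sigma$ from $o$ to $\zeta(\sigma)$, with $\gamma_0$ and $\gamma_l$ the given sides. Put $\phi(\sigma)=\angle(\gamma_0,\gamma_\sigma)$.

Let $\eps=|\sigma-\sigma'|$ be small and $\rho(\sigma')\le\rho(\sigma)$. Let $w$ be the distance from $\zeta(\sigma')$ to $\gamma_\sigma(\rho(\sigma'))$. Then
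\begin{equation}\label{eq:w}
w\le\eps+|\rho(\sigma)-\rho(\sigma')|\le2\eps .
\end{equation}
Upper angles satisfy the triangle inequality \cite[Proposition~I.1.14]{BH99}. Together with \eqref{eq:iso}, this gives
\begin{equation}\label{eq:phi}
\sin\frac{|\phi(\sigma)-\phi(\sigma')|}2\le\frac{S(w)}{\sn\rho(\sigma')} .
\end{equation}
In particular, $\phi$ is Lipschitz. We claim that
\begin{equation}\label{eq:speed}
\rho'^2+(\sn\rho)^2\,\phi'^2\le1
\end{equation}
at every interior point $\sigma$ where $\rho$ and $\phi$ are differentiable.

If $\rho'(\sigma)=0$, use \eqref{eq:w} and \eqref{eq:phi}, exchanging $\sigma$ and $\sigma'$ when necessary. Then $w\le\eps+o(\eps)$, and \eqref{eq:speed} follows.

If $\rho'(\sigma)\ne0$, take $\sigma'$ on the side where $\rho$ decreases. Let $\alpha$ be the angle at $\zeta(\sigma)$ between that side of $\zeta$ and the reverse of $\gamma_\sigma$. By \eqref{eq:fv}, $|\rho'(\sigma)|=\cos\alpha$. So the point $\gamma_\sigma(\rho(\sigma'))$ lies at distance $\eps\cos\alpha+o(\eps)$ from $\zeta(\sigma)$. By \eqref{eq:cone}, $w=\eps\sin\alpha+o(\eps)$. Now \eqref{eq:phi} gives $\sn\rho\,|\phi'|\le\sin\alpha$, which is \eqref{eq:speed}.

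By \eqref{eq:speed}, the curve with polar coordinates $(\rho,\phi)$ in $\Mk$ has length at most $l$. Its endpoints lie at distances $\rho(0)$ and $\rho(l)$ from the pole, where they subtend the angle $\phi(l)$. The third side of a model triangle is strictly increasing in the opposite angle. Hence $\phi(l)$ is at most the comparison angle at $o$.
\end{proof}

\section{Consequences}\label{sec:cons}

\begin{corollary}[Euclidean comparison for $\kappa>0$]\label{cor:pos}
Let a quadruple of a $\CAT(\kappa)$ space, $\kappa>0$, have diagonals $a,e<D$. Put $\Theta=m/\sn m$, with $\Theta=1$ if $m=0$. Then
\begin{equation}\label{eq:plus}
a^2+e^2\le b^2+c^2+2\Theta uv,\qquad ae\le bc+\Theta uv ,
\end{equation}
and, for every $\tau\in\cS(0)$,
\begin{equation}\label{eq:Tplus}
\Q_\tau(y,z;q,p)\le2\tau\bigl(\sqrt{s^2+\Theta uv}\bigr)-2\tau(s).
\end{equation}
For no $m\in(0,D)$ can $\Theta$ be lowered in \eqref{eq:plus}.
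\end{corollary}

\begin{proof}
Truncating $b,c,u,v$ at $D$ only strengthens \eqref{eq:plus}, so we prove \eqref{eq:plus} for the truncated metric. Proposition~\ref{prop:inputs} and \eqref{eq:trig} give
\[
\md m-\md s+|\md h-\md\delta|\le2S(u)S(v)\le\tfrac12uv .
\]
As a function of $\md x$, the square $x^2$ has the increasing derivative $2x/\sn x$, so it is convex. Its tangent at $\md m$ gives $m^2-s^2\le2\Theta(\md m-\md s)$. Since $h,\delta\le m$, we also have $|h^2-\delta^2|\le2\Theta\,|\md h-\md\delta|$. Therefore
\[
m^2+|h^2-\delta^2|\le s^2+\Theta uv ,
\]
which is \eqref{eq:plus}.

For the untruncated distances, \eqref{eq:plus} is \eqref{eq:A} with curvature $0$ and $t^2=s^2+\Theta uv$. So Theorem~\ref{thm:alg}(ii) gives \eqref{eq:Tplus}.

Finally, take symmetric trapezoids in $\Mk$ with diagonals $m$ and bases $u=v\to0$. They satisfy $\md m-\md s=\md u$, so $(m^2-s^2)/(uv)\to m/\sn m$.
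\end{proof}

The mean diagonal $m$ is at most the diameter of the four points, which is at most the diameter of $[y,z]\cup[p,q]$. Corollary~\ref{cor:pos} therefore contains \cite[Theorems~1.2, 1.4 and~1.5]{Sch26}, with no condition on the segments.

\begin{corollary}[Decay for $\kappa<0$]\label{cor:neg}
In a $\CAT(\kappa)$ space with $\kappa<0$, every quadruple with $s>0$ and every $\tau\in\cS(\kappa)$ satisfy
\[
\Q_\tau(y,z;q,p)\le4\,S(u)S(v)\,\frac{\tau'(s)}{\sn s}.
\]
\end{corollary}

\begin{proof}
The function $\tau'/\sn=(\tau'C/S)/(2C^2)$ is nonincreasing by \eqref{eq:mono}. Hence $\tau(t)-\tau(s)\le(\md t-\md s)\,\tau'(s)/\sn s$. Now use \eqref{eq:T} and \eqref{eq:tmd}.
\end{proof}

For $\kappa=-1$ and the identity, this reads
\[
a+e-b-c\le\frac{4\sinh(u/2)\sinh(v/2)}{\sinh s},
\]
whereas the bound \eqref{eq:old} decays only like $uv/s$. Exponential estimates of this kind are familiar from the strong hyperbolicity of $\CAT(-1)$ spaces \cite{NS14}. Inequality \eqref{eq:T} gives the optimal bound in terms of $s,u,v$.

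\appendix

\section{The input inequalities}\label{app:inputs}

\begin{proof}[Proof of Proposition~\ref{prop:inputs}]
For $\kappa=0$ these are the inequalities of Ptolemy and Reshetnyak. Otherwise we rescale to $\kappa=\pm1$.

\emph{The case $\kappa=-1$.}
By \cite[Proposition~II.1.11]{BH99}, there is a quadruple in the hyperbolic plane with the same legs and bases, and with diagonals at least as long. So it suffices to treat the Poincar\'e disk. For points $x,x'\in\mathbb C$ at hyperbolic distance $d$, the numbers $S(d)$ and $C(d)$ equal $|x-x'|$ and $|1-x\bar x'|$, each divided by $\sqrt{(1-|x|^2)(1-|x'|^2)}$. The denominators cancel in \eqref{eq:P} and \eqref{eq:R}. The two inequalities then follow by taking absolute values in
\begin{align*}
(y-q)(z-p)&=(y-p)(z-q)+(y-z)(q-p),\\
(1-y\bar q)(1-z\bar p)&=(1-y\bar p)(1-z\bar q)-(y-z)(\bar q-\bar p).
\end{align*}

\emph{The case $\kappa=1$.}
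As in \cite{Sch26,BBS26}, we use Berestovskii's theorem that the Euclidean cone over a $\CAT(1)$ space is $\CAT(0)$ \cite[Theorem~II.3.14]{BH99}. If $x,x'$ have truncated distance $d$, then the points over them at radii $\lambda,\lambda'$ have squared distance $\lambda^2+\lambda'^2-2\lambda\lambda'\cos d$. At radius $1$ the distance is $2S(d)$, so Ptolemy's inequality in the cone is \eqref{eq:P}.

For \eqref{eq:R} we vary the radii. Lift the four points to radii $\lambda_y,\lambda_z,\lambda_q,\lambda_p>0$. By Reshetnyak's inequality, the sum of the squared diagonals of the lifted quadruple is at most the sum of its four squared sides. Substitute $\cos=2C^2-1$ for the legs and diagonals, and $\cos=1-2S^2$ for the bases. This gives
\begin{multline*}
\lambda_y\lambda_pC(b)^2+\lambda_z\lambda_qC(c)^2\le\tfrac14(\lambda_y+\lambda_p-\lambda_z-\lambda_q)^2\\
+\lambda_y\lambda_qC(a)^2+\lambda_z\lambda_pC(e)^2+\lambda_y\lambda_zS(u)^2+\lambda_p\lambda_qS(v)^2 .
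\end{multline*}
Given $\xi,\mu>0$, choose the radii so that
\[
\lambda_y+\lambda_p=\lambda_z+\lambda_q=1,\qquad \lambda_y/\lambda_p=\xi\mu,\qquad \lambda_q/\lambda_z=\xi/\mu .
\]
Divide by $\sqrt{\lambda_y\lambda_z\lambda_q\lambda_p}$, and apply the inequality of arithmetic and geometric means on the left:
\[
2C(b)C(c)\le\xi C(a)^2+\xi^{-1}C(e)^2+\mu S(u)^2+\mu^{-1}S(v)^2 .
\]
The infimum of the right side over $\xi$ and $\mu$ is $2C(a)C(e)+2S(u)S(v)$, which proves \eqref{eq:R}.
\end{proof}

\section{Maximality of the function class}\label{app:class}

The first two test configurations below are curved versions of those in \cite[Appendix~B.4]{Sch26}.

\begin{proof}[Proof of Theorem~\ref{thm:class}]
\emph{Monotonicity.}
Let $x<x_2$ in $I$. Define $u$ and $x_1$ by $2\md u=\md x_2-\md x$ and $\md x_1=\md x+\md u$. Then $\md x_1+\md u=\md x_2$, so $x_1+u\le D$ by \eqref{eq:range}. Take the symmetric trapezoid with both bases $u$ and legs $x$; its diagonals are $x_1$. Exchange $\bar y$ and $\bar z$. The new quadruple has legs $x_1$, diagonals $x$, perimeter at most $2D$, and comparison diagonal $x_2$. For it, \eqref{eq:T} says $\tau(x)\le\tau(x_2)$.

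\emph{Concavity of the derivative.}
By Example~\ref{ex:line}, for each $v\in(0,D)$ the function $g_v(x)=\tau(x+v)-\tau(x)$ is midpoint concave on its whole domain. Mollifications $\tau_\eps$ of the monotone function $\tau$ inherit this property and monotonicity on compact subintervals of $(0,D)$. So the functions $\tau_\eps'$ are nonnegative and concave there. Their integrals are locally bounded, so a subsequence converges locally uniformly to a concave function $f\ge0$. Thus $\tau$ agrees with a primitive of $f$ at its continuity points. Being monotone, it does so on all of $(0,D)$.

\emph{Continuity at the endpoints.}
Letting $x\to0$ in $g_v(0)+g_v(2x)\le2g_v(x)$ gives $\tau(0)\ge\tau(0+)$. If $D<\infty$, the same argument at the right end of the domain of $g_v$ gives $\tau(D)\le\tau(D-)$. Since $\tau$ is nondecreasing, it is continuous on $I$.

\emph{The additional condition for $\kappa<0$.}
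Place $y,z,p,q$ on a line at $0,\eps,x,x+\eps$. The legs are $x$, the diagonals are $x\pm\eps$, and $t=x+\eps^2/(2\sn x)+o(\eps^2)$. So \eqref{eq:T} reads
\[
\tau(x+\eps)+\tau(x-\eps)-2\tau(x)\le\frac{\tau'(x)}{\sn x}\,\eps^2+o(\eps^2).
\]
Hence $\tau''\sn\le\tau'$ wherever $\tau'$ is differentiable.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BN08} I.~D. Berg and I.~G. Nikolaev, \emph{Quasilinearization and curvature of Aleksandrov spaces}, Geom. Dedicata \textbf{133} (2008), 195--218.

\bibitem{BN15} I.~D. Berg and I.~G. Nikolaev, \emph{A $K$-quadrilateral cosine characterization of Aleksandrov spaces of curvature bounded above}, arXiv:1512.01736.

\bibitem{BBS26} Y.~Boukhateb, V.-E. Brunel and A.~J. Stromme, \emph{Geometry and barycenters in large $\CAT(\kappa)$ spaces}, arXiv:2610.17909.

\bibitem{BH99} M.~R. Bridson and A.~Haefliger, \emph{Metric spaces of non-positive curvature}, Grundlehren Math. Wiss., vol.~319, Springer, 1999.

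\bibitem{FLS07} T.~Foertsch, A.~Lytchak and V.~Schroeder, \emph{Nonpositive curvature and the Ptolemy inequality}, Int. Math. Res. Not. (2007), rnm100.

\bibitem{GM21} M.~G\'omez and F.~M\'emoli, \emph{The four point condition: an elementary tropicalization of Ptolemy's inequality}, arXiv:2111.10328.

\bibitem{LPZ25} N.~Lebedeva, A.~Petrunin and V.~Zolotov, \emph{Quadratic metric comparisons}, arXiv:2512.03353.

\bibitem{MS12} R.~Miao and V.~Schroeder, \emph{Hyperbolic spaces and Ptolemy Moebius structures}, arXiv:1210.5133.

\bibitem{NS14} B.~Nica and J.~\v Spakula, \emph{Strong hyperbolicity}, arXiv:1408.0250.

\bibitem{Res68} Yu.~G. Reshetnyak, \emph{Non-expanding mappings in a space of curvature not greater than $K$}, Sibirsk. Mat. Zh. \textbf{9} (1968), 918--927.

\bibitem{Sat09} T.~Sato, \emph{An alternative proof of Berg and Nikolaev's characterization of $\CAT(0)$-spaces via quadrilateral inequality}, Arch. Math. \textbf{93} (2009), 487--490.

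\bibitem{Sch19} C.~Sch\"otz, \emph{Convergence rates for the generalized Fr\'echet mean via the quadruple inequality}, arXiv:1812.08037.

\bibitem{Sch23} C.~Sch\"otz, \emph{Quadruple inequalities: between Cauchy--Schwarz and triangle}, arXiv:2307.01361.

\bibitem{Sch26} C.~Sch\"otz, \emph{The trapezoid comparison inequality in metric spaces with curvature bounded above}, arXiv:2609.02284.

\bibitem{Val70} J.~E. Valentine, \emph{An analogue of Ptolemy's theorem and its converse in hyperbolic geometry}, Pacific J. Math. \textbf{34} (1970), 817--825.

\end{thebibliography}

\end{document}
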